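\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}

\newcommand{\LT}{\mathcal{L}^T}
\newcommand{\Pa}{\mathbf{p}}
\newcommand{\br}{\mathrm{br}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\titre}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\ite}{\par\noindent$\bullet$~}

\title{Tamari intervals, polyhedra and simple planar maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bernardi and Bonichon gave a bijection between the intervals of the Tamari lattice and the triangulations, that is, the maximal simple planar maps. We extend this correspondence to the non-maximal maps having a triangular root-face. We construct a bijection $\Theta$ from Tamari intervals to triangulations in which three kinds of covering relations at an interval become a set of edges, called active. We prove that deleting arbitrary sets of active edges produces every 3-connected map exactly once. We also prove that deleting sets of non-active edges, without isolating a vertex, produces every simple map exactly once. We deduce a product formula for the number of Tamari intervals of given valence, and a bijective explanation of a symmetry of order three discovered by Chapoton.
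\end{abstract}

\section{Introduction}
The \emph{Tamari lattice} $\LT_n$ is an order on the Dyck paths of size $n$ whose Hasse diagram is the graph of the associahedron. Chapoton \cite{Ch06} showed that its number of \emph{intervals} (pairs $P\leq Q$) is
\begin{equation}\label{eq:tutte}
\frac{2(4n+1)!}{(n+1)!\,(3n+2)!},
\end{equation}
which is Tutte's number of rooted triangulations with $n$ internal vertices \cite{Tutte}. Bernardi and Bonichon \cite{BB} explained this equality by means of a bijection $\Phi$ from pairs of non-crossing Dyck paths to \emph{realizers} (Schnyder woods) of triangulations, which goes back to \cite{Bon}. They proved that $\Phi$ sends Tamari intervals to minimal realizers, hence to triangulations, and Kreweras intervals to stack triangulations.

Later work has mostly varied the lattice. Generalized Tamari intervals are in bijection with non-separable maps \cite{FPR,FH}, and greedy Tamari intervals with bipartite maps \cite{BiF}. There are also tree models for Tamari and $m$-Tamari intervals \cite{FFN,BLM}. Here we keep the lattice and enlarge the family of maps. Triangulations are the maximal elements of two classical families: the 3-connected maps, which are the graphs of convex polyhedra, and the simple maps. We show that both families are encoded by Tamari intervals with marks.

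\medskip
Unless stated otherwise, a \emph{map} is a rooted connected planar map whose root-face is bounded by a triangle, and its \emph{size} $n\geq 1$ is the number of internal vertices. A \emph{move} of an interval $I=[P,Q]$ is an interval of one of the following types:
\begin{center}
type 0: $[P',Q]$ with $P'\lessdot P$;\qquad
type 1: $[P,Q']$ with $Q\lessdot Q'$;\qquad
type 2: $[P,Q']$ with $P\leq Q'\lessdot Q$.
\end{center}
Here $\lessdot$ denotes the covering relation. The \emph{valence} $\val(I)$ is the total number of moves. These statistics were introduced by Chapoton \cite{Ch18}.

\begin{thm}\label{thm:main}
There is an explicit bijection $\Theta$ from the intervals of $\LT_n$ to the triangulations of size $n$, and an explicit bijection from the moves of each interval $I$ to a set of internal edges of $\Theta(I)$, called \emph{active}, with the following properties.
\begin{enumerate}
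\item[(a)] The mapping $(I,K)\mapsto\Theta(I)\setminus K$ is a bijection from the pairs in which $K$ is any set of active edges to the 3-connected maps of size $n$.
\item[(b)] The same mapping is a bijection from the pairs in which $K$ is a set of non-active internal edges whose deletion isolates no vertex to the simple maps of size $n$.
\end{enumerate}
\end{thm}

In both parts, the case $K=\emptyset$ is the correspondence between Tamari intervals and triangulations. The mapping $\Theta$ is a modification of $\Phi$, and agrees with it on Kreweras intervals. The triangular root-face is a normalization; other root-faces are discussed after Theorems~\ref{thm:poly} and~\ref{thm:simple}.

Part (a) is the analogue for polyhedra of a familiar fact: each dissection of a polygon is obtained exactly once from a triangulation of the polygon by erasing some of the diagonals whose flip goes down in $\LT_n$. It implies that the number of intervals of $\LT_n$ of valence $n-1+d$ is
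\begin{equation}\label{eq:valence}
\frac{3\cdot 2^{\,n-1-2d}\,(2n)!}{n\;d!\;(n-1-2d)!\;(n+2+d)!},\qquad 0\leq d\leq \frac{n-1}{2}.
\end{equation}
These numbers sum to \eqref{eq:tutte}. The case $d=0$ was obtained in \cite{Ch18}. That paper also proves, by algebraic elimination, that the numbers of moves of the three types have a symmetric joint distribution, and asks for a combinatorial explanation. Under $\Theta$, the cyclic symmetry is simply the rotation of the root triangle.

Our proofs borrow several ideas. It is known that $\Phi$ relates the moves of types 0 and 1 to the internal nodes of two trees of the realizer \cite{FH,BCP}; the purpose of $\Theta$ is to treat type 2 as well. Encoding planar graphs by deleting edges from a minimal realizer goes back to \cite{BGH}. The operations of merging and splitting edges of a Schnyder wood are those of Bonichon, Felsner and Mosbah \cite{BFM}. The closest precedent for (a) is the bijection of Fusy, Poulalhon and Schaeffer \cite{FPS} between binary trees and dissections of the hexagon, which covers 3-connected maps and specializes to triangulations. For (b) we use the canonical orientations of simple maps of Bernardi, Collet and Fusy \cite{BF2,BCF}. To our knowledge, neither of the two decompositions in Theorem~\ref{thm:main} has been stated before.

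\medskip
Section~\ref{sec:tamari} describes the moves of an interval and encodes intervals by integer vectors. Section~\ref{sec:theta} recalls realizers and constructs $\Theta$. Parts (a) and (b) are proved in Sections~\ref{sec:poly} and~\ref{sec:simple} respectively.

\section{Tamari intervals and their moves}\label{sec:tamari}
\titre{Dyck paths and trees.}
We identify a Dyck path of size $n$ with the plane tree of which it is the contour word. The root is labelled $0$ and the other nodes are labelled $1,\dots,n$ in preorder. A node counts as an ancestor and as a descendant of itself. The \emph{left sibling} of a node is the sibling immediately preceding it. One goes up a covering relation of $\LT_n$ by turning a node, together with its subtree, into the last child of its left sibling. By the criterion of Huang and Tamari \cite{HT}, \emph{$P\leq Q$ if and only if every ancestor of a node in $P$ is also an ancestor of that node in $Q$}.

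\titre{Moves.}
For an interval $I=[P,Q]$ we define three subsets of $[n]=\{1,\dots,n\}$:
\begin{align*}
A_0&=\{w:\ w\text{ has a child in }P\},\\
A_1&=\{s:\ \text{the parent of $s$ in $Q$ is not }s-1\},\\
A_2&=\{w:\ \text{some child of $w$ in $Q$ is not a descendant of $w$ in }P\}.
\end{align*}
The set $A_i$ indexes the moves of type $i$. This is immediate for $i=0,1$, since $A_1$ is the set of nodes having a left sibling in $Q$. For $i=2$, let $Q'\lessdot Q$ be obtained by detaching the last child $s$ of a node $w$. The only relations lost are those between $w$ and the descendants of $s$. The descendants of $w$ in $P$ are consecutive integers starting at $w$. Hence $P\leq Q'$ if and only if $s$ is not one of them, that is, if and only if $w\in A_2$.

\titre{Selections.}
Fix a tree $P$, add a node $n+1$ as the last child of its root, and write $p(s)$ for the parent of $s$. If $s$ has a left sibling $w$, the \emph{branch} $\br(s)$ is the path going from $w$ to the leaf $s-1$ through last children. Otherwise $\br(s)=\emptyset$. Thus the ancestors of $s-1$ are those of $p(s)$ together with the nodes of $\br(s)$. The non-empty branches partition $[n]$; they correspond to the descents of the Dyck path. Let $\tau$ be the involution of $[n]$ which reverses each branch.

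\begin{Def}
Let $\prec$ be a total order on $[n]$. A \emph{$\prec$-selection} is a sequence of sets $B_1,\dots,B_{n+1}$ such that $B_{n+1}=\emptyset$ and each $B_s$ is an initial segment for $\prec$, possibly empty or full, of
$$C_s=\bigcup_{a\in\br(s)}\big(\{a\}\cup B_a\big).$$
Its \emph{weight} is the vector $c\in\mathbb N^n$ in which $c_w$ is the number of indices $s$ such that $w$ is the $\prec$-largest element of $B_s$.
\end{Def}

Note that $C_s$ consists of descendants of the siblings preceding $s$. For any $c\in\mathbb N^n$, define recursively
$$\ell_s=\sum_{a\in\br(s)}\big(c_a+\max(\ell_a-1,0)\big),$$
and call $c$ \emph{admissible} if $\ell_{n+1}=0$. Admissible vectors are close relatives of the closed flows of \cite{CCP}. The definition does not involve $\prec$, and it depends only on the sums of $c$ over the branches. In particular, $c$ is admissible if and only if $c\circ\tau$ is.

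\begin{lemma}\label{lem:weight}
For every total order $\prec$, the weight is a bijection from the $\prec$-selections to the admissible vectors. Moreover, if $s\leq n$ and the $\prec$-largest element $m$ of $C_s$ lies in $\br(s)$, then $B_s=C_s$ if and only if $c_m>0$.
\end{lemma}

\begin{proof}
A node $w$ lies on exactly one branch $\br(s)$, so it first appears in $C_s$. If it is kept in $B_s$, it passes to the set $C_{s'}$ such that $s\in\br(s')$, and so on. Once it is left out, it never appears again. In particular, the union defining $C_s$ is disjoint.

Given $c\in\mathbb N^n$, put $c_w$ tokens on each node $w$ and perform the following step for $s=1,\dots,n$. If no node of $C_s$ carries a token, set $B_s=\emptyset$. Otherwise, let $w$ be the $\prec$-largest node of $C_s$ carrying a token, remove one token from $w$, and set $B_s=\{a\in C_s:a\preceq w\}$. Finally set $B_{n+1}=\emptyset$.
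\ite After step $s$, all the tokens left on $C_s$ lie on $B_s$. By induction, $C_s$ carries exactly $\ell_s$ tokens just before step $s$, and every token is either removed or ends on $C_{n+1}$. Hence the selection obtained has weight $c$ if and only if $c$ is admissible.
\ite Conversely, let $(B_s)$ be a selection of weight $c$, and suppose that the procedure has reproduced $B_1,\dots,B_{s-1}$. The number of tokens on $w$ is then the number of indices $r\geq s$ with $w=\max B_r$. So the nodes of $C_s\setminus B_s$ carry no token, while $\max B_s$, if it exists, carries one. Thus the procedure reproduces $B_s$. It follows that $c$ is admissible and determines the selection.
\ite The last assertion holds because a node $m\in\br(s)$ still has its $c_m$ tokens just before step $s$.
\end{proof}

We shall use two orders: the natural order $<$, and the postorder $\lhd$ of $P$. If $s$ has a left sibling $w$, the largest element of $C_s$ is $s-1$ for the first order, and $w=\tau(s-1)$ for the second.

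\begin{lemma}\label{lem:tamari}
The trees $Q\geq P$ are in bijection with the $<$-selections, where $B_s$ is the set of ancestors $a$ of $s$ in $Q$ such that $p(s)<a<s$. Under this bijection, $A_1=\{s\leq n:B_s\neq C_s\}$ and $A_2=\{w:c_w>0\}$.
\end{lemma}

\begin{proof}
A tree $Q$ is built by choosing, for $s=1,\dots,n$, the proper ancestors of $s$ to be any non-empty initial segment of the ancestors of $s-1$. Suppose that the criterion of Huang and Tamari holds for the nodes smaller than $s$. The ancestors of $s-1$ in $Q$ which are larger than $p(s)$ are then the nodes $a\in\br(s)$ and the elements of the corresponding sets $B_a$. They form $C_s$. The criterion holds at $s$ if and only if the chosen segment contains $p(s)$, that is, consists of the ancestors of $p(s)$ in $Q$ followed by an initial segment $B_s$ of $C_s$. This proves the bijection.

The parent of $s$ in $Q$ is $p(s)$ if $B_s=\emptyset$. Otherwise it is $\max B_s$, which is not an ancestor of $s$ in $P$. This gives the description of $A_2$. The parent is $s-1$ exactly when $B_s=C_s$, which gives the description of $A_1$.
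\end{proof}

\section{A bijection between Tamari intervals and minimal realizers}\label{sec:theta}
\subsection{Maps, orientations and realizers}
\titre{Maps.}
We draw maps with the root-face unbounded, and call $v_0,v_1,v_2$ the external vertices in counterclockwise order, starting from the root-vertex. A map is \emph{simple} if it has no loop and no multiple edge; 3-connected maps are simple by convention. A \emph{triangulation} is a simple map whose faces all have degree 3. A directed cycle is \emph{clockwise} if its interior lies on its right.

\titre{Orientations.}
Consider a connected plane graph with a positive integer capacity on each edge. A \emph{weighted orientation} splits each capacity into two non-negative integers, one for each direction. The outdegree of a vertex is the total weight leaving it. A \emph{circuit} is a simple cycle along which every edge has positive weight in the direction of traversal. Capacity 1 gives ordinary orientations. The following result is classical.

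\begin{prop}[\cite{KNK,OdM,Fel04,BF1}]\label{prop:lattice}
If there is a weighted orientation with prescribed outdegrees, then exactly one weighted orientation with these outdegrees has no clockwise circuit.
\end{prop}

\titre{Realizers.}
A \emph{realizer} of a triangulation is a partition of its internal edges into three trees $T_0,T_1,T_2$, where $T_i$ spans $v_i$ and the internal vertices and is directed toward $v_i$. It is required that, turning clockwise around an internal vertex, one meets
\begin{equation}\label{eq:schnyder}
\text{the 0-tail,\quad the 1-heads,\quad the 2-tail,\quad the 0-heads,\quad the 1-tail,\quad the 2-heads,}
\end{equation}
where an $i$-tail (resp.\ $i$-head) is an outgoing (resp.\ incoming) edge of $T_i$. We write $\Pa_i(u)$ for the parent of $u$ in $T_i$, and set $\Pa_0(v_1)=v_0$. A realizer is \emph{minimal} if it has no \emph{cw-triangle}, that is, no vertices with $\Pa_0(u)=v$, $\Pa_2(v)=w$ and $\Pa_1(w)=u$. We use three known facts.

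\begin{enumerate}
\item[(R1)] Every triangulation has a realizer \cite{Sch}. Forgetting the colors is a bijection from realizers to \emph{3-orientations}, in which the internal edges are directed, internal vertices have outdegree 3, and external vertices have outdegree 0. A cw-triangle is a clockwise cycle, and a minimal realizer has no clockwise cycle. Hence every triangulation has exactly one minimal realizer \cite{OdM,Fel04}.
\item[(R2)] Label the vertices of $T_0$ by $0,\dots,n$ in preorder and regard $v_1$ as the node $n+1$. Walk clockwise around this tree. The 1-heads of a vertex are met on arriving at it for the first time, and its 1-tail on leaving it for the last time. The 1-edges match tails with later heads like parentheses. Any tree, with any numbers of 1-heads producing a well-parenthesized word, comes from exactly one realizer. Call a 1-tail \emph{open at $s$} if it has been met, and is still unmatched, just after the 1-heads of $s$. Then $\Pa_2(s)$ is the origin of the last tail open at $s$, or $v_2$ if there is none. The realizer $\Phi(P,Q)$ is the one in which $T_0=P$ and the number of 1-heads at $s$ is the number of down steps of $Q$ following its $(s-1)$th up step. See \cite[Section 3, in particular Lemma 3.9 and its proof]{BB}.
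\item[(R3)] A realizer is minimal if and only if $\Pa_0(\Pa_1(u))$ is an ancestor of $u$ in $T_0$ for every internal vertex $u$; see \cite{BGH} and \cite[Proposition 4.3]{BB}.
\end{enumerate}

\begin{Def}
An internal edge with origin $u$ in a 3-orientation is \emph{active} if the next edge clockwise around $u$ is incoming, and \emph{passive} otherwise. The active edges of a triangulation are those of its minimal realizer.
\end{Def}

By \eqref{eq:schnyder}, the edge of color $i-1$ leaving $u$ is active if and only if $u$ has a child in $T_i$ (colors are taken modulo 3).

\subsection{The bijection $\Theta$}
We first show that minimal realizers are selections for the postorder.

\begin{lemma}\label{lem:realizer}
The minimal realizers with $T_0=P$ are in bijection with the $\lhd$-selections. Under this bijection, an internal vertex $s$ has $|C_s\setminus B_s|$ children in $T_1$, and an internal vertex $w$ has a child in $T_2$ if and only if $c_w>0$.
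\end{lemma}

\begin{proof}
We identify each 1-tail with its origin; the tails are met in the order $\lhd$. We choose the numbers of 1-heads at $s=1,\dots,n+1$ successively. We show by induction that (R3) holds for the heads chosen so far exactly when the set of tails open at each $r$ is $E_r=E_{p(r)}\cup B_r$, where $E_0=\emptyset$ and $B_r$ is an initial segment of $C_r$.

Between $s-1$ and $s$ the walk meets the tails of $\br(s)$. So the unmatched tails on arrival at $s$ form the set $E_{s-1}\cup\br(s)=E_{p(s)}\cup C_s$. The tails of $E_{p(s)}$ come first and are not descendants of $p(s)$, whereas those of $C_s$ are descendants of $p(s)$. The heads at $s$ are matched with a final segment of this list. Hence they satisfy (R3) if and only if they leave open $E_{p(s)}$ and an initial segment $B_s$ of $C_s$. The word is well parenthesized when moreover $B_{n+1}=\emptyset$. By (R2), this proves the bijection and the statement about $T_1$.

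If $E_s$ is not empty, its last element is $\max B_a$, where $a$ is the ancestor of $s$ closest to $s$ with $B_a\neq\emptyset$. By (R2), the internal vertices having a child in $T_2$ are therefore exactly the maxima of the non-empty sets $B_a$.
\end{proof}

\begin{Def}
Let $I=[P,Q]$ be an interval and let $c$ be the weight of the $<$-selection of $Q$. We define $\Theta(I)$ to be the minimal realizer with $T_0=P$ whose $\lhd$-selection has weight $c\circ\tau$. We identify it with its underlying triangulation.
\end{Def}

\begin{thm}\label{thm:theta}
The mapping $\Theta$ is a bijection from the intervals of $\LT_n$ to the triangulations of size $n$. The internal vertices having a child in $T_0$, $T_1$, $T_2$ form the sets $A_0$, $A_1$, $\tau(A_2)$ respectively. Hence the moves of type $i$ correspond bijectively to the active edges of color $i-1$.
\end{thm}

\begin{proof}
For fixed $P$, the mapping $\Theta$ is a composition of the bijections of Lemmas~\ref{lem:weight}, \ref{lem:tamari} and~\ref{lem:realizer} with $c\mapsto c\circ\tau$. The statement about $T_0$ is trivial, and the one about $T_2$ follows from Lemmas~\ref{lem:tamari} and~\ref{lem:realizer}. A first child $s$ of $P$ has $C_s=\emptyset$, so it is not in $A_1$ and has no child in $T_1$. If $s$ has a left sibling $w$, Lemma~\ref{lem:weight} shows that $s\in A_1$ if and only if $c_{s-1}=0$, and that $s$ has a child in $T_1$ if and only if $(c\circ\tau)_w=0$. These conditions agree because $\tau(w)=s-1$.
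\end{proof}

\begin{cor}
There is an explicit permutation $\rho$ of the intervals of $\LT_n$, with $\rho^3=\mathrm{id}$, which permutes cyclically the numbers of moves of types $0$, $1$ and $2$.
\end{cor}

\begin{proof}
Move the root of $\Theta(I)$ from $v_0$ to $v_1$, subtract 1 from all colors, and apply $\Theta^{-1}$. This shift preserves both \eqref{eq:schnyder} and minimality.
\end{proof}

\titre{Example.}
Let $P=NNSNSSNS$ and $Q=NNNSSNSS$, where $N$ and $S$ are the up and down steps. Then $A_0=\{1\}$, $A_1=\{4\}$, $A_2=\{1,2\}$ and $c=(1,1,0,0)$, and $\tau$ exchanges 1 and 3. In $\Theta(I)$ the parents of $1,2,3,4$ are $v_0,1,1,v_0$ in $T_0$, they are $4,v_1,v_1,v_1$ in $T_1$, and they are $v_2,v_2,2,3$ in $T_2$. The active edges are $1v_2$, $4v_0$, $2v_1$ and $3v_1$. In $\Phi(P,Q)$ only one internal vertex has a child in $T_2$, so $\Phi$ does not record the two moves of type 2.

\medskip
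The next statement shows that the description of Kreweras intervals given in \cite{BB} remains valid for $\Theta$. It is not used in the sequel.

\begin{prop}
The mappings $\Theta$ and $\Phi$ agree on Kreweras intervals. Hence $\Theta$ sends these intervals bijectively to the stack triangulations.
\end{prop}

\begin{proof}
By \cite[Theorem 5.1 and Proposition 5.4]{BB}, the realizer $\Phi(P,Q)$ of a Kreweras interval is minimal, and for every $u$ either $\Pa_1(u)$ is a sibling of $u$ or $\Pa_1(u)=\Pa_1(\Pa_0(u))$. Consequently, all the tails in the subtree of a node $w$ which are unmatched when the walk leaves this subtree point to $\Pa_1(w)$.

Let $(B'_s)$ be the $\lhd$-selection of $\Phi(P,Q)$ and $(B_s)$ the $<$-selection of $Q$. Suppose that they agree before $s$, so that they have the same set $C_s$. Both $|C_s\setminus B_s|$ and $|C_s\setminus B'_s|$ count the down steps of $Q$ following its $(s-1)$th up step. Divide $C_s$ into blocks according to the subtrees of the siblings preceding $s$. The blocks come in the same order for $<$ and $\lhd$, and $B'_s$ is a union of blocks by the previous paragraph. Hence $B_s=B'_s$. The last block of $B_s$, if any, contains the whole branch starting at some sibling $w$. So the maximum of $B_s$ is $w$ for $\lhd$ and $\tau(w)$ for $<$. The two weights are thus related by $\tau$, as required.
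\end{proof}

\section{Three-connected maps}\label{sec:poly}
In view of Theorem~\ref{thm:theta}, part (a) of Theorem~\ref{thm:main} amounts to the following statement.

\begin{thm}\label{thm:poly}
The mapping $(T,K)\mapsto T\setminus K$ is a bijection from the triangulations of size $n$ with a set $K$ of active edges to the 3-connected maps of size $n$.
\end{thm}

Thus the 3-connected maps with $3n-k$ internal edges correspond to the intervals with $k$ marked moves. A 3-connected planar map with an arbitrary root-face and three marked external vertices is recovered by deleting, in addition, some of the three external edges. Indeed, adding the missing edges between the marked vertices gives a 3-connected map with triangular root-face.

\begin{cor}\label{cor:valence}
The valence of an interval of $\LT_n$ lies between $n-1$ and $3(n-1)/2$, and the number of intervals of valence $n-1+d$ is given by \eqref{eq:valence}.
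\end{cor}

\begin{proof}
Consider the dissections of a hexagon into quadrangles in which every 4-cycle bounds a face. They are properly colored in black and white and rooted at a black external vertex. We use two results of \cite{FPS}. First, the number of dissections with $n$ black and $j$ white internal vertices is
$$D_{n,j}=\frac{3}{(2n+1)(2j+1)}\binom{2j+1}{n}\binom{2n+1}{j}=\frac{3}{n(2n+1)}\binom{2j}{n-1}\binom{2n+1}{j}.$$
Second, those whose three white external vertices have degree 2 are in bijection with the 3-connected maps of size $n$ having $j$ internal faces; the white internal vertices represent these faces.

In a dissection of the latter kind one can erase any subset of the three white external vertices. Each erasure exposes a white internal vertex of degree at least 3, and these three vertices are distinct by 3-connectivity. Conversely, a white external vertex of degree at least 3 can be covered by a new one of degree 2. This creates no separating 4-cycle, since otherwise the covered vertex would already lie on one. So every dissection arises exactly once in this way. As $T\setminus K$ has $2n+1-|K|$ internal faces, Theorem~\ref{thm:poly} gives
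$$\sum_I(1+u)^{\val(I)+3}=\sum_jD_{n,j}\,u^{2n+1-j}=\frac{3}{n(2n+1)}\,[x^{n-1}]\big((1+u)+2x+x^2\big)^{2n+1}.$$
It remains to extract the coefficient of $(1+u)^{n+2+d}$.
\end{proof}

Formula \eqref{eq:valence} shows that $\sum_Iz^{\val(I)}$ has only real roots, as was observed experimentally in \cite{Ch18}. Indeed, $\sum_d z^d/(d!\,(n-1-2d)!)$ has real negative roots, since it is a Hermite polynomial up to a change of variable. By Laguerre's theorem, dividing the coefficients by $(n+2+d)!$ preserves this property.

\medskip
To prove Theorem~\ref{thm:poly}, we first study the orientations which generalize realizers. We then relate them to orientations of triangulations, and check that this relation respects minimality.

\titre{Schnyder orientations.}
Let $M$ be a map, not assumed simple. Its vertices and faces are called \emph{cells}. The \emph{completion} of $M$ is the plane bipartite graph joining each edge of $M$ to its two ends and its two sides. Its faces are quadrangles, one for each corner of $M$.

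A \emph{Schnyder orientation} of $M$ is an orientation of the completion in which the edges of $M$ have outdegree 1, the internal cells have outdegree 3, the external vertices have outdegree 2, and the root-face has outdegree 0. So each edge \emph{points to} one of its four cells, and we say that the three others have a \emph{tail} on it. External edges point to the root-face, and an internal edge incident to an external vertex points to that vertex. The orientation is \emph{minimal} if it has no clockwise cycle.

Felsner \cite{Fel01,Fel04} proved that every 3-connected map has Schnyder orientations, and that they encode its Schnyder woods; see also \cite{FPS}. By Proposition~\ref{prop:lattice}, exactly one of them is minimal. When all faces have degree 3, no edge points to an internal face. Schnyder orientations are then the same as 3-orientations, with the same directed cycles.

\begin{lemma}\label{lem:3conn}
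A map having a Schnyder orientation is simple and 3-connected.
\end{lemma}

\begin{proof}
The \emph{angular map} joins a vertex to a face once for each corner. Its faces are quadrangles, one for each edge of $M$. It suffices to show that it has no 2-cycle and that each of its 4-cycles bounds a quadrangle \cite{MS}. Let $C$ be a cycle of length $2k$ with $k\leq 2$. One side of $C$ contains no external cell in its interior. This is the side away from the root-face if $C$ avoids the root-face. Otherwise $C$ passes through two external vertices, and we take the side away from the third.

Let this side contain $p$ cells in its interior and $q$ quadrangles. Euler's formula gives $q=p+k-1$. Three corners of each quadrangle are tails, so the cells of $C$ have $3q-3p=3(k-1)$ tails on this side. On the other hand, a quadrangle having $j\leq 3$ sides on $C$, with $j\geq1$, has at least $j+1$ corners on $C$, of which at least $j$ are tails. Unless $C$ bounds a quadrangle, we obtain $3(k-1)\geq 2k$, which is false.
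\end{proof}

If an edge $\varepsilon$ points to an internal cell $x$, its \emph{successor} $\sigma(\varepsilon)$ is the first edge carrying a tail of $x$ that one meets when turning counterclockwise around $x$ from $\varepsilon$. Other edges have no successor. Iterating $\sigma$ means turning right as sharply as possible, a standard way of testing minimality.

\begin{lemma}\label{lem:right}
A Schnyder orientation is minimal if and only if all the orbits of $\sigma$ are finite.
\end{lemma}

\begin{proof}
A directed cycle of the completion contains no external cell or edge, and none lies in its interior.
\ite Let $C$ be a clockwise cycle and $D$ its closed interior. At a cell of $C$, the arcs lying in $D$ form a counterclockwise sector ending with the outgoing arc of $C$. Hence every edge of $M$ in $D$ has a successor, which is in $D$. This gives an infinite orbit.
\ite Suppose that there is an infinite orbit. Following it in the completion up to the first repetition gives a directed simple cycle $C$. All cells of $C$, except possibly one, have no tail strictly on the right of $C$. So at most two arcs leave $C$ on its right. We show that more than two arcs leave $C$ toward its exterior, which forces $C$ to be clockwise.

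Let $C$ have $k$ cells and $k$ edges of $M$. Suppose its interior contains $p$ cells, $q$ edges of $M$ and $a$ arcs, of which $i$ start on $C$. Euler's formula gives $a=2(p+q)+k-2$, and the outdegrees give $a=3p+q+i$. Hence $i=q-p+k-2$. Since $a\geq 4q$, we have $2(q-p)\leq k-2$, so $i\leq 3k/2-3$. The cells of $C$ have $2k$ tails off $C$, and at least $k/2+3$ of these lie in the exterior.
\end{proof}

\titre{Merging and splitting.}
Let $g$ be an active edge in a 3-orientation of a triangulation $T$, and let $f(g)$ be the face on its right. In clockwise order, the sides of $f(g)$ are an edge $e(g)$ entering the origin of $g$, the edge $g$, and a third edge $h(g)$. All three are internal. A set $K$ of active edges is \emph{sparse} if the faces $f(g)$, $g\in K$, are distinct. Two active edges can share the face $f(g)$ only if this face is a clockwise cycle. Hence \emph{in a minimal realizer every set of active edges is sparse}.

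To \emph{merge} a sparse set $K$ is to delete each $g\in K$ and to make $e(g)$ point to the face on its right. In other words, the tail of $g$ is transferred to $e(g)$. This is the operation of \cite{BFM}, expressed in terms of orientations.

\begin{prop}\label{prop:merge}
Merging is a bijection from the 3-oriented triangulations with a sparse set to the maps of the same size with a Schnyder orientation.
\end{prop}

\begin{proof}
\ite We first describe the faces of $T\setminus K$. By sparseness, no edge $e(g)$ with $g\in K$ belongs to $K$. Attach each triangle $f(g)$, $g\in K$, to the triangle on the left of $g$. If the latter is $f(g')$ with $g'\in K$, then $g=h(g')$, and $g,g'$ are consecutive edges entering the same vertex. No vertex is incident to incoming internal edges only, so these attachments form no cycle.

Therefore $T\setminus K$ is connected, and each of its internal faces consists of a central triangle with a \emph{fan}, possibly empty, on each side. A fan is a sequence of triangles $f(g_1),\dots,f(g_r)$, where $g_1$ is a side of the central triangle and $g_{j+1}=h(g_j)$. The edges $g_j\in K$ all enter the same vertex. Clockwise around the new face, the side $g_1$ is replaced by the path
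\begin{equation}\label{eq:fan}
h(g_r),\ e(g_r),\ \dots,\ e(g_1).
\end{equation}
The edges $e(g_j)$ point to this face, which thus has exactly three tails. The vertices keep their outdegrees, so we obtain a Schnyder orientation.
\ite Conversely, take a Schnyder orientation of a map $M$. Clockwise around an internal face $F$, the boundary splits into three paths $z,u_0,u_1,\dots,u_r$ with $r\geq0$, where $F$ has a tail on $zu_0$ and the edges $u_{j-1}u_j$ point to $F$. For $1\leq j\leq r$, draw in $F$ a new edge from $u_j$ to $z$, and make $u_{j-1}u_j$ point to $u_j$. All faces now have degree 3 and the outdegrees of the vertices are unchanged. By Lemma~\ref{lem:3conn}, the result is a 3-oriented triangulation. The new edges form a sparse set of active edges, and merging them gives back $M$ with its orientation. By \eqref{eq:fan}, this construction also undoes any merging.
\end{proof}

Together with $\Phi$, Proposition~\ref{prop:merge} encodes all the Schnyder woods of 3-connected maps by pairs of non-crossing Dyck paths with a sparse set. The key point is now the following.

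\begin{prop}\label{prop:minimal}
Let $K$ be a sparse set in a 3-orientation of $T$. The Schnyder orientation of $M=T\setminus K$ obtained by merging is minimal if and only if the 3-orientation of $T$ is minimal.
\end{prop}

\begin{proof}
We apply Lemma~\ref{lem:right} to the successor mappings $\sigma$ of $T$ and $\sigma'$ of $M$. Note that $\sigma(e(g))=g$ for every active edge $g$. Also, \eqref{eq:fan} shows that $\sigma'(e(g_j))=h(g_r)$ for all $j$ in a fan.
\ite Suppose that in some fan the triangle $f(g_r)$ is a clockwise cycle. By sparseness, $h(g_r)$ is not of the form $e(g)$ with $g\in K$. So in $M$ it still points to the origin of $e(g_r)$, and $\sigma'$ exchanges $h(g_r)$ and $e(g_r)$. Neither orientation is minimal.
\ite Suppose now that this does not happen. In each fan, $h(g_r),g_r,\dots,g_1$ are then consecutive edges entering the same vertex of $T$. So they have the same image under $\sigma$, or none of them has one. For an internal edge $\gamma$ of $T$, let $d(\gamma)\in\mathbb N\cup\{\infty\}$ be the number of times that $\sigma$ can be applied to $\gamma$. For an internal edge $\varepsilon$ of $M$, set $\hat\varepsilon=g$ if $\varepsilon=e(g)$ with $g\in K$, and $\hat\varepsilon=\varepsilon$ otherwise. Write $d'(\varepsilon)=d(\hat\varepsilon)$. There are three cases.
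\begin{itemize}
\item[--] If $\varepsilon$ points to an external vertex in $M$, then it has no successor and $d'(\varepsilon)=0$.
\item[--] If $\varepsilon$ points to an internal vertex in $M$, then $\sigma'(\varepsilon)$ is $e(\sigma(\varepsilon))$ when $\sigma(\varepsilon)\in K$, and $\sigma(\varepsilon)$ otherwise. Hence $\widehat{\sigma'(\varepsilon)}$ is $\sigma(\varepsilon)$ or $\sigma^2(\varepsilon)$, and $d'(\sigma'(\varepsilon))$ is $d'(\varepsilon)-1$ or $d'(\varepsilon)-2$.
\item[--] If $\varepsilon=e(g_j)$ points to a face, then $\sigma'(\varepsilon)=h$, where $h=h(g_r)$, and $d(h)=d(g_j)=d'(\varepsilon)$. If $h$ points to a face in $M$, then $\hat h=\sigma(h)$ and $d'(h)=d'(\varepsilon)-1$. Otherwise $d'(h)=d'(\varepsilon)$, and $h$ falls under one of the first two cases.
\end{itemize}
Along an orbit of $\sigma'$, the value of $d'$ is therefore either always infinite, in which case the orbit never stops, or always finite and decreasing at least every second step. So the $\sigma'$-orbit of $\varepsilon$ is finite if and only if the $\sigma$-orbit of $\hat\varepsilon$ is finite. This concludes the proof, because every internal edge of $T$ is of the form $\hat\varepsilon$ or has a successor of this form.
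\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
By Propositions~\ref{prop:merge} and~\ref{prop:minimal}, merging is a bijection from the minimal realizers with an arbitrary set of active edges to the maps with a minimal Schnyder orientation. These maps are 3-connected by Lemma~\ref{lem:3conn}, and every 3-connected map has exactly one such orientation.
\end{proof}

\section{Simple maps}\label{sec:simple}
We now delete passive edges instead of active ones, and prove part (b) of Theorem~\ref{thm:main}.

\begin{thm}\label{thm:simple}
The mapping $(T,K)\mapsto T\setminus K$ is a bijection from the triangulations of size $n$ with a set $K$ of passive edges whose deletion isolates no vertex to the simple maps of size $n$.
\end{thm}

This covers arbitrary root-faces too. A rooted simple planar map with $n+2$ vertices becomes a map of size $n$ when a new vertex $v_2$ is joined to the two ends of its root edge, so as to form a triangular root-face. Hence all rooted simple planar maps correspond bijectively to the pairs $(T,K)$ in which $K$ contains every internal edge incident to $v_2$.

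A vertex can be isolated by deleting passive edges only if it has no incoming edge, that is, if it has degree~3. By Theorem~\ref{thm:theta}, the number of such internal vertices in $\Theta(I)$ is $t(I)=n-|A_0\cup A_1\cup\tau(A_2)|$. We obtain the following two expansions.

\begin{cor}
Give the weight $u^k$ to a map of size $n$ with $3n-k$ internal edges. The total weights of the 3-connected maps and of the simple maps of size $n$ are respectively
$$\sum_{I}(1+u)^{\val(I)}\qquad\text{and}\qquad\sum_{I}(1+u)^{3n-\val(I)-3t(I)}\,(1+3u+3u^2)^{t(I)},$$
where the sums run over the intervals of $\LT_n$.
\end{cor}

For $n=2$, these are $3+3u$ and $3+15u+30u^2+27u^3+9u^4$.

\medskip
The proof of Theorem~\ref{thm:simple} follows the same plan as in Section~\ref{sec:poly}, with the orientations of \cite{BF2,BCF} in place of Schnyder orientations. We prove the properties of these orientations that we need.

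\titre{Bud orientations.}
A \emph{bud orientation} of a map consists of an orientation of its internal edges and of a number of \emph{buds} (dangling outgoing half-edges) in each corner of an internal face. Counting buds, internal vertices must have outdegree 3 and external vertices outdegree 0. Moreover, an internal face of degree $d$ must contain $d-3$ buds. The orientation is \emph{proper} if the first edge following each bud, clockwise around its vertex, is outgoing.

Let $T$ be a 3-oriented triangulation and $K$ a set of internal edges such that $T\setminus K$ is connected. To \emph{open} $K$ is to delete its edges and keep their tails as buds. A face of $T\setminus K$ made of $j+1$ triangles has degree $j+3$ and contains $j$ buds, so the result is a bud orientation. It is proper if all the edges of $K$ are passive.

\begin{prop}\label{prop:closure}
Opening is a bijection from the 3-oriented triangulations $T$ with a set $K$ of passive edges such that $T\setminus K$ is connected, to the maps with a proper bud orientation.
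\end{prop}

\begin{proof}
We show by induction on the number of buds that a proper bud orientation has exactly one preimage. If there is no bud, then all faces have degree 3, and the map is a triangulation by Lemma~\ref{lem:3conn}.

Otherwise, walk counterclockwise around a face containing buds. It has more sides than buds, so some bud $g$ is immediately followed by two sides $e,e'$. By properness, $e$ leaves the vertex $v$ of $g$; let $v'$ be its other end. Extend $g$ to the far end of $e'$, so as to close a triangle. This gives a proper bud orientation with one bud fewer, which has a unique preimage $(T,K')$. The edge $g$ is passive in $T$, since it is followed by $e$. Hence $(T,K'\cup\{g\})$ is a preimage of the original orientation.

For uniqueness, it suffices to show that in any preimage $(T,K)$ the edges $g,e,e'$ bound a face. The edge following $g$ clockwise around $v$ is outgoing, and no bud lies between $g$ and $e$, so this edge is $e$. Let $z$ be the head of $g$, and let $h=zv'$ be the third side of the face of $T$ containing $g$ and $e$. If $h\neq e'$, then $h\in K$. No bud lies between $e$ and $e'$, so $h$ is directed from $z$ to $v'$. But then the edge following $h$ clockwise around $z$ is the incoming edge $g$. This makes $h$ active, a contradiction.
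\end{proof}

We call this preimage the \emph{closure} of the bud orientation.

\begin{prop}\label{prop:canonical}
Every simple map has exactly one proper bud orientation whose closure is a minimal realizer.
\end{prop}

\begin{proof}
Let $M$ be a simple map. It can be completed into a triangulation by adding internal edges. Opening these edges in any realizer shows that $M$ has a bud orientation.

Let $G$ be the plane graph formed by the internal edges of $M$, with capacity 1, and by a new vertex in each internal face, joined to each corner of that face by an edge of capacity 4. In a corner with $b$ buds, give weight $b$ to the direction toward the face and weight $4-b>0$ to the opposite direction. Bud orientations of $M$ then become the weighted orientations of $G$ with certain prescribed outdegrees. A circuit may follow an edge of $M$ in its direction, enter a face through a corner containing a bud, and leave a face through any corner. By Proposition~\ref{prop:lattice}, it suffices to prove that \emph{a bud orientation has no clockwise circuit if and only if it is proper and its closure is minimal}.
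\ite Suppose that there is no clockwise circuit. If a bud at a vertex $v$ in a face $f$ were followed clockwise by an edge directed from $v'$ to $v$, then $v\to f\to v'\to v$ would be a clockwise circuit. So the orientation is proper. The three edges of a cw-triangle are active, since each of its vertices has a child of the relevant color. A cw-triangle of the closure would therefore be a clockwise circuit made of edges of $M$. Hence the closure is minimal.
\ite Suppose that the orientation is proper, with closure $T$, and that there is a clockwise circuit $C$ with closed interior $D$. No external vertex lies in $D$. At a vertex $v$ of $M$ on $C$, the edges of $G$ lying in $D$ form a counterclockwise sector ending with the outgoing edge of $C$. That edge is either an edge of $M$ or a corner containing a bud. In the second case, properness shows that the edge just before it in the sector is an outgoing edge of $M$. In both cases, the last edge of $M$ in the sector is outgoing. In particular, $D$ contains an edge of $M$.

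A successor in $T$ is always active, so it belongs to $M$. Thus the successor in $T$ of an edge $\varepsilon$ of $M$ is the first outgoing edge of $M$ after $\varepsilon$ counterclockwise. By the previous paragraph, it lies in $D$ whenever $\varepsilon$ does. This gives an infinite orbit, and $T$ is not minimal by Lemma~\ref{lem:right}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
By Propositions~\ref{prop:closure} and~\ref{prop:canonical}, the simple maps are in bijection with the minimal realizers $T$ together with a set $K$ of passive edges such that $T\setminus K$ is connected. It remains to see that $T\setminus K$ is connected as soon as it has no isolated vertex. Start from any remaining edge at an internal vertex and take successors in $T$. These are active, hence not deleted. By Lemma~\ref{lem:right}, they lead to an external vertex.
\end{proof}

Theorems~\ref{thm:theta}, \ref{thm:poly} and~\ref{thm:simple} together prove Theorem~\ref{thm:main}.

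\begin{thebibliography}{99}\small
\bibitem{BB} O.~Bernardi and N.~Bonichon. Intervals in Catalan lattices and realizers of triangulations. \emph{J. Combin. Theory Ser. A}, 116, 2009. Statement numbers refer to the 2007 version, arXiv:0704.3731.
\bibitem{BCF} O.~Bernardi, G.~Collet and \'E.~Fusy. A bijection for plane graphs and its applications. In \emph{Proc. ANALCO}, 2014.
\bibitem{BF1} O.~Bernardi and \'E.~Fusy. A bijection for triangulations, quadrangulations, pentagulations, etc. \emph{J. Combin. Theory Ser. A}, 119, 2012.
\bibitem{BF2} O.~Bernardi and \'E.~Fusy. Unified bijections for maps with prescribed degrees and girth. \emph{J. Combin. Theory Ser. A}, 119, 2012.
\bibitem{BiF} P.~Biane and W.~Fang. Decomposition of greedy Tamari intervals and bipartite planar maps. arXiv:2607.01206.
\bibitem{Bon} N.~Bonichon. A bijection between realizers of maximal plane graphs and pairs of non-crossing Dyck paths. \emph{Discrete Math.}, 298, 2005.
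\bibitem{BFM} N.~Bonichon, S.~Felsner and M.~Mosbah. Convex drawings of 3-connected plane graphs. \emph{Algorithmica}, 47, 2007.
\bibitem{BGH} N.~Bonichon, C.~Gavoille and N.~Hanusse. An information-theoretic upper bound of planar graphs using triangulation. In \emph{Proc. STACS}, 2003.
\bibitem{BCP} A.~Bostan, F.~Chyzak and V.~Pilaud. Refined product formulas for Tamari intervals. arXiv:2303.10986.
\bibitem{BLM} A.~Burcroff, K.~Lee and L.~Mou. Bijecting $m$-Tamari intervals, trees, and tight gradings. arXiv:2611.10154.
\bibitem{Ch06} F.~Chapoton. Sur le nombre d'intervalles dans les treillis de Tamari. \emph{S\'em. Lothar. Combin.}, 55, 2006.
\bibitem{Ch18} F.~Chapoton. Une note sur les intervalles de Tamari. \emph{Ann. Math. Blaise Pascal}, 25, 2018. arXiv:1711.05027.
\bibitem{CCP} F.~Chapoton, G.~Ch\^atel and V.~Pons. Two bijections on Tamari intervals. arXiv:1311.4382.
\bibitem{FFN} W.~Fang, \'E.~Fusy and P.~Nadeau. Tamari intervals and blossoming trees. arXiv:2312.13159.
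\bibitem{FPR} W.~Fang and L.-F.~Pr\'eville-Ratelle. The enumeration of generalized Tamari intervals. \emph{European J. Combin.}, 61, 2017.
\bibitem{Fel01} S.~Felsner. Convex drawings of planar graphs and the order dimension of 3-polytopes. \emph{Order}, 18, 2001.
\bibitem{Fel04} S.~Felsner. Lattice structures from planar graphs. \emph{Electron. J. Combin.}, 11, 2004.
\bibitem{FH} \'E.~Fusy and A.~Humbert. Bijections for generalized Tamari intervals via orientations. arXiv:1906.11588.
\bibitem{FPS} \'E.~Fusy, D.~Poulalhon and G.~Schaeffer. Dissections, orientations, and trees, with applications to optimal mesh encoding and to random sampling. \emph{ACM Trans. Algorithms}, 4, 2008. arXiv:0810.2608.
\bibitem{HT} S.~Huang and D.~Tamari. Problems of associativity: a simple proof for the lattice property of systems ordered by a semi-associative law. \emph{J. Combin. Theory Ser. A}, 13, 1972.
\bibitem{KNK} S.~Khuller, J.~Naor and P.~Klein. The lattice structure of flow in planar graphs. \emph{SIAM J. Discrete Math.}, 6, 1993.
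\bibitem{MS} R.~C.~Mullin and P.~J.~Schellenberg. The enumeration of c-nets via quadrangulations. \emph{J. Combin. Theory}, 4, 1968.
\bibitem{OdM} P.~Ossona de Mendez. \emph{Orientations bipolaires}. PhD thesis, EHESS, Paris, 1994.
\bibitem{Sch} W.~Schnyder. Embedding planar graphs on the grid. In \emph{Proc. SODA}, 1990.
\bibitem{Tutte} W.~T.~Tutte. A census of planar triangulations. \emph{Canad. J. Math.}, 14, 1962.
\end{thebibliography}

\end{document}
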